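\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fm}{\F_{q^m}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{Fields of representation of the free product of $q$-matroids}
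\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fields over which a free product of $q$-matroids is representable. For two rank one uniform $q$-matroids on spaces of dimensions $n_1,n_2\geq 2$, this is the existence problem for $n_1$-clubs of rank $n=n_1+n_2$ in $\PG(1,q^m)$, and $m\geq n$ is necessary. For $q=2$ we prove that $m=n$ is possible if and only if $n_2=2$, $n_2\mid n$ or $(n_2+1)\mid n$, and we determine the representations. This completes the classification of translation KM-arcs. The same numerical criterion holds when $n$ is prime and $q$ is large. When $q$ and the prime factors of $m$ are large in terms of $n_2$, we show that a representation exists if and only if $m\geq n_1+2n_2-2$. We settle the case $n_2=3$ for all $q$ and $m$. We also prove that the free product of any two representable $q$-matroids is representable.
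\end{abstract}

\maketitle

\section{Introduction}

Every $\Fm$-linear rank-metric code gives rise to a $q$-matroid \cite{JP}, and the $q$-matroids obtained in this way are called representable. Representability is more delicate than it is for matroids. For instance, it is not preserved by direct sums; see \cite{GJ}.

Alfarano, Byrne and Fulcher \cite{ABF} defined the free product $M_1\square M_2$ of $q$-matroids, following the work of Crapo and Schmitt \cite{CS} on matroids. They showed that the factors of a representable free product are representable. Their main theorem on representability identifies the $\Fm$-representations of $\mU_{1,n_1}(q)\square\mU_{1,n_2}(q)$ with the $n_1$-\emph{clubs} of rank $n=n_1+n_2$ in $\PG(1,q^m)$, and they asked for the smallest field over which these exist. Fulcher \cite{Fu} later proved that free products of uniform $q$-matroids are representable over some field, and left open the case of arbitrary representable factors.

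Clubs go back to Fancsali and Sziklai \cite{FS}. For $n_1,n_2\geq2$ they can exist only if $m\geq n$ \cite{MSZ}, and the extremal case $m=n$ has received most of the attention. When $q=2$, this case is equivalent to the existence of translation KM-arcs, by a theorem of De Boeck and Van de Voorde \cite{DV16}. A recent application to the covering radius of rank-metric codes appears in \cite{MNV}. The constructions in \cite{KM,GW,DV16} give clubs with $m=n$ whenever
\begin{equation}\label{eq:crit}
n_2=2,\qquad n_2\mid n,\qquad\text{or}\qquad (n_2+1)\mid n,
\end{equation}
and those with $n_2=2$ are classified in \cite{NPSZ}. In the other direction, no fixed linearized polynomial defines a club over infinitely many extensions \cite{BMZZ}. However, the only theorem we know that excludes a set of parameters with $m\geq n$ is that $\PG(1,q^5)$ has no $2$-club of rank $5$ \cite{DV22}.

In this paper we prove that \eqref{eq:crit} is also necessary for a representation over $\F_{q^n}$ when $q=2$, for all $n_1,n_2\geq 2$. Moreover, for $n_2\geq3$ every such representation comes from the known subfield construction (Theorem \ref{thm:binary}). It follows that all translation KM-arcs are known. We next show that \eqref{eq:crit} is necessary when $n$ is prime and $q\geq 10n^{13/3}$, where $q\geq 4n_2$ is enough if $n_1>n_2$ (Theorem \ref{thm:prime}).

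We also consider degrees $m>n$. For $q\geq n_2$ we construct a representation for every $m\geq n_1+2n_2-2$. This bound is exact once $q$ and the prime factors of $m$ are large in terms of $n_2$ (Theorem \ref{thm:threshold}). For $n_2=3$ we find all fields of representation, for every $q$ (Theorem \ref{thm:three}). For factors of arbitrary rank, we show that $M_1\square M_2$ is representable if and only if $M_1$ and $M_2$ are (Theorem \ref{thm:closure}). We do not know whether \eqref{eq:crit} is necessary for all $q$ and $n$.

Section \ref{sec:background} collects definitions and the results that we quote. In section \ref{sec:rep} we treat large fields, describe clubs by bilinear forms and give the constructions. Section \ref{sec:binary} deals with $q=2$, section \ref{sec:prime} with prime $n$, and section \ref{sec:fixed} with fixed $n_2$. These three sections are independent of one another. Section \ref{sec:open} lists the questions that remain.

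\section{Background}\label{sec:background}

In this section we recall free products and clubs, followed by the algebraic tools needed later.

\begin{notation}
Unless stated otherwise, $K=\Fm$, and subspaces and dimensions are taken over $\Fq$. We write $\Tr$ for the trace from $K$ to $\Fq$. For subspaces $X,Y\leq K$, we let $X^\perp$ be the orthogonal complement of $X$ for the form $\Tr(xy)$, and we let $XY$ be the span of all products $xy$ with $x\in X$ and $y\in Y$. For $\alpha\in K^*$ we put $X_\alpha=X\cap\alpha^{-1}X$. The span of $1,\theta,\dots,\theta^s$ is denoted by $\Fq[\theta]_{\leq s}$.
\end{notation}

A \textbf{$q$-matroid} $(E,r)$ consists of a finite-dimensional $\Fq$-space $E$ and a monotone, submodular, integer-valued function $r$ on its subspaces with $0\leq r(V)\leq\dim V$. A space $V$ is \textbf{independent} if $r(V)=\dim V$, and a maximal independent space is a \textbf{basis}. The \textbf{uniform} $q$-matroid $\mU_{k,n}(q)$ on $\Fq^n$ has $r(V)=\min\{k,\dim V\}$. A matrix $G\in K^{k\times n}$ defines a $q$-matroid $M[G]$ on $\Fq^n$ with rank function $V\mapsto\rk(GA^V)$, where the columns of $A^V$ are a basis of $V$. A $q$-matroid isomorphic to some $M[G]$ is \textbf{$\Fm$-representable}. When the columns of $G$ are $\Fq$-independent, we also refer to their $\Fq$-span in $K^k$ as a representation.

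By \cite[Section 3.2]{ABF}, the \textbf{free product} $M_1\square M_2$ of $M_1=(E_1,r_1)$ and $M_2=(E_2,r_2)$ is the $q$-matroid on $E_1\oplus E_2$ with rank function
\begin{equation}\label{eq:rank}
r(V)=r_1(V_1)+r_2(V_2)+\min\{r_1(E_1)-r_1(V_1),\ \dim V_2-r_2(V_2)\},
\end{equation}
where $V_1=V\cap E_1$ and $V_2$ is the projection of $V$ to $E_2$.

\begin{definition}
Let $U$ be an $\Fq$-subspace of $K^2$. The \textbf{weight} of a point $\la v\ra_K$ of $\PG(1,q^m)$ is $\dim(U\cap\la v\ra_K)$. The points of positive weight form the \textbf{linear set} $L_U$, of \textbf{rank} $\dim U$. If all weights are at most one, then $U$ is \textbf{scattered}. If one point has weight $i\geq2$ and all others have weight at most one, then $U$ defines an \textbf{$i$-club}, and that point is its \textbf{head}.
\end{definition}

\begin{notation}
We write $\mN_q(n_1,n_2)=\mU_{1,n_1}(q)\square\mU_{1,n_2}(q)$. Whenever this symbol is used, $n_1,n_2\geq2$ and $n=n_1+n_2$.
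\end{notation}

\begin{theorem}[{\cite[Section 5]{ABF}; see also \cite{MSZ}}]\label{thm:ABF}
The $\Fm$-representations of $\mN_q(n_1,n_2)$ are the subspaces of $K^2$ that define an $n_1$-club of rank $n$. If one exists, then $m\geq n$.
\end{theorem}

We use the linear analogues of the theorems of Kneser and Vosper.

\begin{theorem}\label{thm:kneser}
Let $X,Y$ be non-zero subspaces of $K$.
\begin{enumerate}
\item \cite{HLX} If $F$ is the field $\{c\in K: cXY\subseteq XY\}$, then $\dim XY\geq\dim X+\dim Y-\dim F$. In particular, if $m$ is prime and $XY\neq K$, then $\dim XY\geq\dim X+\dim Y-1$.
\item \cite[Theorem 3]{BSZ} Let $m$ be prime, $\dim X,\dim Y\geq2$ and $\dim XY=\dim X+\dim Y-1\leq m-2$. Then there is $\gamma\in K$ such that $X$ and $Y$ are scalar multiples of $\Fq[\gamma]_{\leq\dim X-1}$ and $\Fq[\gamma]_{\leq\dim Y-1}$, respectively.
\end{enumerate}
\end{theorem}

A linear set of rank $m$ has fewer than $q^m+1$ points. After a change of coordinates it therefore misses $\la(0,1)\ra_K$, and then $U$ is the graph $\{(x,f(x)):x\in K\}$ of a map $f(x)=\sum_{l\in\Z/m\Z}f_lx^{q^l}$. The \textbf{Dickson matrix} of $f$ is $D=(f_{l-j}^{q^j})_{j,l\in\Z/m\Z}$. Sums and compositions of maps correspond to sums and products of Dickson matrices, and $\det D$ is the determinant of $f$ over $\Fq$; see \cite{WL}.

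For a square matrix $D$ and a set $J$ of indices, let $\rho(J)$ be the rank of the submatrix with rows in the complement $J^c$ and columns in $J$. The matrix is \textbf{irreducible} if $\rho(J)\geq1$ whenever $J$ and $J^c$ are non-empty. A \textbf{cut} of an irreducible matrix is a set $J$ with $|J|,|J^c|\geq2$ and $\rho(J)=\rho(J^c)=1$.

\begin{theorem}[Loewy \cite{Lo}]\label{thm:loewy}
Let $D$ be an irreducible matrix of order at least $4$ over a field, and suppose that $D$ has no cut. Every matrix with the same corresponding principal minors as $D$ equals $E^{-1}DE$ or $E^{-1}D^\top E$ for some invertible diagonal matrix $E$.
\end{theorem}

Finally, we need an explicit Lang--Weil estimate.

\begin{theorem}[{Cafure--Matera \cite[Theorem 5.2]{CM}}]\label{thm:CM}
An absolutely irreducible polynomial of degree $\delta$ in $\Fq[t_1,\dots,t_m]$ has at least $q^{m-1}-(\delta-1)(\delta-2)q^{m-3/2}-5\delta^{13/3}q^{m-2}$ zeros in $\Fq^m$.
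\end{theorem}

\section{Representations of the free product}\label{sec:rep}

In this section we prove our existence results and set up the description of clubs used in the non-existence proofs.

\subsection{Large fields}

The following is the $q$-analogue of \cite[Proposition 4.13]{CS}. The block form of the matrix is taken from \cite{ABF}.

\begin{theorem}\label{thm:closure}
Let $M_i$ be a $q$-matroid of rank $k_i$ on $\Fq^{n_i}$ for $i=1,2$. Put $k=k_1+k_2$ and $n=n_1+n_2$, and let $m\geq k(n-k)+2$. Then $M_1\square M_2$ is $\Fm$-representable if and only if $M_1$ and $M_2$ are. In particular, the free product of representable $q$-matroids is representable.
\end{theorem}

\begin{proof}
Necessity is proved in \cite[Section 5]{ABF}. Conversely, let $G_i\in K^{k_i\times n_i}$ represent $M_i$, let $X\in K^{k_1\times n_2}$, and let $V\leq\Fq^n$. For a suitable basis of $V$ we have
\[
G:=\begin{pmatrix}G_1&X\\0&G_2\end{pmatrix},\qquad
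A^V=\begin{pmatrix}A^{V_1}&A'\\0&A^{V_2}\end{pmatrix},\qquad
GA^V=\begin{pmatrix}G_1A^{V_1}&Y\\0&G_2A^{V_2}\end{pmatrix},
\]
where $Y=G_1A'+XA^{V_2}$. The rank of $GA^V$ is $r_1(V_1)+r_2(V_2)$ plus the rank of the map induced by $Y$ from the kernel of $G_2A^{V_2}$ to the cokernel of $G_1A^{V_1}$. Hence it is at most the value \eqref{eq:rank}. Since $A^{V_2}$ has independent columns, $Y$ takes every value as $X$ varies, so equality holds for some $X$.

Thus, for each basis $V$ of $M_1\square M_2$, the determinant of $GA^V$ is a non-zero polynomial in the entries of $X$, of degree at most one in each. There are fewer than $4q^{k(n-k)}\leq q^m$ subspaces of dimension $k$, so the product of these polynomials is non-zero at some $X$ over $K$. For this $X$, the $q$-matroids $M[G]$ and $M_1\square M_2$ have the same independent spaces. For the last assertion, take a large common extension of two fields of representation.
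\end{proof}

\subsection{Admissible triples}

The next definition is given over an arbitrary field, as this is needed in section \ref{sec:fixed}.

\begin{definition}
Let $K/\Bbbk$ be a field extension. Let $T,T'$ be $\Bbbk$-subspaces of $K$ of finite dimensions $d,d'$, and let $B:T\times T'\to\Bbbk$ be bilinear. We call $(T,T',B)$ an \textbf{admissible triple of type $(d,d')$} if for all linearly independent $y_1,y_2\in T$ there are $z_1,z_2\in T'$ with
\begin{equation}\label{eq:adm}
y_1z_2=y_2z_1\qquad\text{and}\qquad B(y_1,z_2)\neq B(y_2,z_1).
\end{equation}
\end{definition}

Admissibility does not depend on the field that contains $T$ and $T'$. It is also preserved by \textbf{rescaling}, that is, by multiplying $T$ and $T'$ by two non-zero scalars and transporting $B$.

For $K=\Fm$ and any triple $(T,T',B)$, put
\begin{equation}\label{eq:U}
U=\{(x,y)\in K\times T:\Tr(xz)=B(y,z)\text{ for all }z\in T'\}.
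\end{equation}
Then $U$ projects onto $T$ and meets $P_\infty=\la(1,0)\ra_K$ in $T'^\perp\times0$, so $\dim U=m-d'+d$. Every subspace of $K^2$ arises in this way: these two properties determine $T$ and $T'$, and \eqref{eq:U} then defines $B$. Rescaling amounts to a diagonal change of coordinates.

\begin{proposition}\label{prop:triple}
The triple $(T,T',B)$ is admissible if and only if every point other than $P_\infty$ has weight at most one in $U$. Hence $\mN_q(n_1,n_2)$ is $\Fm$-representable if and only if $K$ contains an admissible triple of type $(n_2,m-n_1)$.
\end{proposition}

\begin{proof}
The weight of $\la(\lambda,1)\ra_K$ is the dimension of the left kernel of
\[B_\lambda(y,z)=B(y,z)-\Tr(\lambda yz).\]
Two elements $y_1,y_2$ lie in this kernel exactly when
\[B(y_1,z_2)-B(y_2,z_1)=\Tr\big(\lambda(y_1z_2-y_2z_1)\big)\qquad\text{for all }z_1,z_2\in T'.\]
Such a $\lambda$ exists if and only if the left side vanishes on the kernel of $(z_1,z_2)\mapsto y_1z_2-y_2z_1$. This proves the first statement, and the second follows from Theorem \ref{thm:ABF}.
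\end{proof}

\begin{corollary}\label{cor:ratio}
If $(T,T',B)$ is admissible of type $(d,d)$ in $\Fm$, then $\dim T_\alpha=\dim T'_\alpha$ for all $\alpha\in K\setminus\Fq$.
\end{corollary}

\begin{proof}
By \eqref{eq:adm}, the form $B(y,\alpha z)-B(\alpha y,z)$ on $T_\alpha\times T'_\alpha$ has zero left kernel, so $\dim T_\alpha\leq\dim T'_\alpha$. The left and right kernels of $B_\lambda$ have equal dimension. Hence the transposed triple is admissible too, which gives the reverse inequality.
\end{proof}

\subsection{Constructions}

Let $F$ be a subfield of $K$ containing $\Fq$. The \textbf{lift} of a subspace $U_0\leq F^2$ is
\[\{(x,y)\in K\times F:(\Tr_{K/F}(x),y)\in U_0\}.\]
It has the same triple as $U_0$. Part (1) below is the known construction from \cite{KM,GW,DV16}, and the case $n_2=2$ of part (2) is also in \cite{DV16}.

\begin{proposition}\label{prop:constr}
The $q$-matroid $\mN_q(n_1,n_2)$ is $\Fm$-representable in each of the following cases.
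\begin{enumerate}
\item $m\geq n$, and $n_2$ or $n_2+1$ divides $m$.
\item $m\geq n_1+2n_2-2$ and $q\geq n_2$.
\item $m\geq n_1+4$ and $n_2=3$.
\end{enumerate}
In particular, \eqref{eq:crit} implies $\F_{q^n}$-representability.
\end{proposition}

\begin{proof}
Passing to a suitable subspace of a representation lowers $n_1$ and keeps $n_2$. So we may assume that equality holds in the bound on $m$.

(1) Let $F$ be the subfield of degree $g\in\{n_2,n_2+1\}$. The space $\{(x,x^q):x\in F\}$ is scattered, and has points of weight zero and of weight one. It therefore has an image $U_0$ under $\GL(2,F)$ in which $P_\infty$ has weight $g-n_2$. The triple of $U_0$ is admissible of type $(n_2,n_2)$, so the lift of $U_0$ is a representation.

For (2) and (3), write $K=\Fq(\theta)$, $S=\Fq[\theta]_{\leq n_1-1}$ and $T=\Fq[\theta]_{\leq n_2-1}$. For a linear map $f:T\to K$, consider $U=\{(s+f(y),y):s\in S,\,y\in T\}$. This space defines an $n_1$-club provided that
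\begin{equation}\label{eq:Omega}
\Omega(y,y'):=f(y')y-f(y)y'\notin Sy+Sy'
\end{equation}
for all independent $y,y'\in T$. The condition depends only on the plane $\la y,y'\ra$.

(2) Put $f(\theta^a)=c_a\theta^{n_1+a}$, where $c_0,\dots,c_{n_2-1}\in\Fq$ are distinct. We may take $y,y'$ of degrees $a<b$ in $\theta$. Then $\Omega(y,y')$ has degree exactly $n_1+a+b<m$, whereas the elements of $Sy+Sy'$ have degree less than $n_1+b$.

(3) Put $f(1)=0$, $f(\theta)=\theta^{n_1+1}$ and $f(\theta^2)=\theta^{n_1+3}+\varepsilon\theta^{n_1+1}$ with $\varepsilon\in\Fq$. The space $K/ST$ has basis $\theta^{n_1+2},\theta^{n_1+3}$, and in it
\[\Omega(1,\theta)=0,\qquad\Omega(1,\theta^2)=\theta^{n_1+3},\qquad\Omega(\theta,\theta^2)=\theta^{n_1+4}-\theta^{n_1+3}+\varepsilon\theta^{n_1+2}.\]
Choose $\varepsilon$ so that the last two are independent. Then \eqref{eq:Omega} holds for all planes other than $\la1,\theta\ra$. It holds for this plane as well, since $\theta^{n_1+1}\notin S+S\theta$.
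\end{proof}

\section{The binary case}\label{sec:binary}

In this section we classify the $\F_{2^n}$-representations of $\mN_2(n_1,n_2)$. For $q=2$ the point set $L_U$ of such a representation turns out to be invariant under a large group of elations. We show that at least half of this group fixes the space $U$ itself. The use of Loewy's theorem to compare subspaces with the same linear set is due to Pepe \cite{Pe}, who treats general linear sets of maximum rank. For clubs, the next lemma is all that we need to know about cuts. It holds for every $q$.

\begin{lemma}\label{lem:cut}
Suppose that the graph $U$ of $f$ defines an $i$-club with $2\leq i\leq m-2$. Then the Dickson matrix $D$ of $f$ is irreducible. If $D$ has a cut, then for some divisor $g$ of $m$ with $1<g<m$, the intersection of $U$ with the head contains an $\F_{q^g}$-subspace of $\Fq$-dimension at least $m-g$.
\end{lemma}

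\begin{proof}
Suppose that $\rho(J)=0$ with $J$ and $J^c$ non-empty. Then $J-l=J$ whenever $f_l\neq0$, so these $l$ generate a proper subgroup of $\Z/m\Z$. Thus $f$ is linear over a field larger than $\Fq$. This is impossible, because some point has weight one. So $D$ is irreducible.

Let $N_J$ be the $K$-space of all $x\in K^{\Z/m\Z}$ such that $x$ and $Dx$ are both supported on $J$. Then $\rho(J)=|J|-\dim_KN_J$. Since $N_{I\cap J}=N_I\cap N_J$ and $N_I+N_J\subseteq N_{I\cup J}$, the function $\rho$ is submodular. So is $\kappa(J)=\rho(J)+\rho(J^c)$, which is at least $2$ on non-empty proper subsets.

Let $J$ be a cut of least size, so that $|J|\leq m/2$. Translates of cuts are cuts, because $D_{j+1,l+1}=D_{jl}^q$. We may therefore assume that $0\in J$. We claim that $|J|=2$ or $J$ is a subgroup. Suppose that $|J|\geq3$ and that a translate $J'\neq J$ meets $J$. Submodularity for the pairs $(J,J')$ and $(J,J'^c)$ gives $\kappa(J\cap J')=\kappa(J\setminus J')=2$. One of these two sets has at least two elements and is a smaller cut, a contradiction. Hence $J+s=J$ for all $s\in J$, as claimed.

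Let $g$ be the greatest common divisor of $m$ and the elements of $J$, and put $F=\F_{q^g}$. Note that $g<m$. Define $\tau(x)=\sum_jx_j^{q^{-j}}$ for $x\in K^{\Z/m\Z}$. Direct substitution gives $f(\tau(x))=\tau(Dx)$. Since $\tau$ is $F$-linear on vectors supported on $J$, the set
\[U_1=\{(\tau(x),\tau(Dx)):x\in N_J\}\]
is an $F$-subspace of $U$. If $c\in\tau(N_J)^\perp$, then $\Tr(t\sum_jc^{q^j}x_j)=\Tr(c\tau(tx))=0$ for all $t\in K$ and $x\in N_J$. So $(c^{q^j})_{j\in J}$ annihilates the hyperplane $N_J$ of $K^J$. Two non-zero elements $c$ thus give proportional vectors, and their quotient lies in $F$. Therefore $\dim U_1\geq m-g$.

If $g=1$, then $J=\{0,s\}$ with $\gcd(s,m)=1$, and $U_1=\{tv+t^{q^{-s}}w:t\in K\}$ for some $v,w\in K^2$. If $v,w$ are $K$-dependent, some point has weight at least $m-1$. Otherwise $U=U_1$ is scattered. Both conclusions are false, so $g>1$. Every non-zero vector of $U_1$ now spans a point of weight at least $g\geq 2$, which must be the head.
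\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:small}
Let $q=2$ and let $(T,T',B)$ be an admissible triple of type $(d,d)$ in $\F_{2^m}$, with $d\geq2$. Then $\dim TT'\leq d+1$.
\end{proposition}

\begin{proof}
We use induction on $m$. There is nothing to prove if $m\leq d+1$, so let $i=m-d\geq2$. The space $U$ in \eqref{eq:U} defines an $i$-club of rank $m\geq4$.

The $2^m-2^i$ vectors of $U$ outside $P_\infty$ span distinct points. Hence $B_\lambda$ is non-singular for exactly $2^i$ values of $\lambda$. So $\lambda\mapsto\det B_\lambda$ is a Boolean function on $K\cong\F_2^m$ of degree at most $d$ and weight $2^{m-d}$. Such a function is a minimum weight word of a Reed--Muller code, and its support is a coset of an $i$-dimensional subspace $A\leq K$; see \cite[Chapter 13, \S4]{MS}. For $a\in A$, let $e_a(x,y)=(x+ay,y)$. This map sends $\la(\lambda,1)\ra_K$ to $\la(\lambda+a,1)\ra_K$. Therefore all the spaces $e_a(U)$ define clubs with the same point set $L_U$.

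Choose new coordinates in which $\la(0,1)\ra_K\notin L_U$. Then $e_a(U)$ is the graph of a map $f_a$, whose Dickson matrix $D_a$ is irreducible by Lemma \ref{lem:cut}. We distinguish two cases.

\smallskip\noindent\textbf{Case 1:} $D_0$ has a cut. By Lemma \ref{lem:cut}, $T'^\perp$ contains an $F$-subspace of codimension at most $g$ in $K$, where $F=\F_{2^g}$ is a proper subfield. So $T'$ lies in a scalar multiple of $F$. By \eqref{eq:adm}, every quotient of non-zero elements of $T$ then lies in $F$. After rescaling, $T$ and $T'$ are both contained in $F$, and the induction hypothesis applies.

\smallskip\noindent\textbf{Case 2:} $D_0$ has no cut. Consider the polynomial
\[\det\big(D_a+\diag(X,X^2,\dots,X^{2^{m-1}})\big).\]
Its degree is less than $2^m$, and its coefficients are the principal minors of $D_a$. Its value at $\lambda\in K$ is $0$ if $\la(1,\lambda)\ra_K\in L_U$, and is $1$ otherwise. So it does not depend on $a$. By Theorem \ref{thm:loewy}, the matrices $D_a$ lie in at most two classes under diagonal similarity.

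Suppose that $D_b=E^{-1}D_aE$ with $E=\diag(\varepsilon_j)$. Both matrices are Dickson matrices, so $\varepsilon_{j+1}/\varepsilon_j^2=\varepsilon_{l+1}/\varepsilon_l^2$ whenever $(D_a)_{jl}\neq0$. By irreducibility this quotient is a constant $\eta$. Replacing $E$ by $\eta E$, we get $\varepsilon_j=c^{2^j}$ for some $c\in K^*$. Thus $f_b(x)=c^{-1}f_a(cx)$, which means that $e_{a+b}(U)=c^{-1}U$. The map $e_{a+b}$ is $K$-linear and its square is the identity, so $c^2U=U$. As $c$ has odd order, $cU=U$ and $e_a(U)=e_b(U)$.

It follows that the orbit of $U$ under $A$ has size at most two, and the stabiliser of $U$ in $A$ has dimension at least $i-1$. If $e_a(U)=U$, then in the original coordinates $(ay,0)\in U$ for all $y\in T$, so that $a\in(TT')^\perp$. Hence $\dim TT'\leq m-i+1=d+1$.
\end{proof}

\begin{theorem}\label{thm:binary}
The $q$-matroid $\mN_2(n_1,n_2)$ is $\F_{2^n}$-representable if and only if $n_2=2$, $n_2\mid n$ or $(n_2+1)\mid n$. If $n_2\geq3$, then up to $\GL(2,\F_{2^n})$ every representation is the lift of a $\GL(2,\F_{2^g})$-image of
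\[\{(x,x^{2^s}):x\in\F_{2^g}\},\]
where $g\in\{n_2,n_2+1\}$ divides $n$ and $\gcd(s,g)=1$.
\end{theorem}

\begin{proof}
Sufficiency is contained in Proposition \ref{prop:constr}. Let $d=n_2\geq3$, and let $(T,T',B)$ be the triple of a representation with head $P_\infty$. Let $F=\F_{2^g}$ be the field that stabilises $TT'$, and write $\dim TT'=ag$. By Proposition \ref{prop:small} and Theorem \ref{thm:kneser}(1), we have $2d-g\leq ag\leq d+1$, so $g\geq2$. The dimensions of $FT$ and $FT'$ are multiples of $g$ and are at least $d\geq ag-1$. Hence both are at least $ag$. Applying Theorem \ref{thm:kneser}(1) to $(FT)(FT')=TT'$ gives $ag\geq2ag-g$, that is, $a=1$.

After rescaling we thus have $T,T'\subseteq F$, and $d\leq g\leq d+1$. The triple defines a $g$-dimensional space $U_0\leq F^2$ in which $P_\infty$ has weight $g-d\leq1$. So $U_0$ is scattered, and the representation is its lift. Finally, Payne's classification of translation hyperovals \cite{Pa} says that every scattered $\F_2$-subspace of dimension $g$ in $F^2$ has the stated form.
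\end{proof}

A \textbf{KM-arc of type $2^i$} in $\PG(2,2^m)$ is a set of $2^m+2^i$ points that meets each line in $0$, $2$ or $2^i$ points. It is a \textbf{translation} KM-arc if a group of elations with a common axis preserves it and is transitive on its points off the axis. By \cite[Theorems 2.1 and 2.2]{DV16}, these are exactly the arcs that arise from $i$-clubs of rank $m$ in $\PG(1,2^m)$. The cases $i\geq m-2$ are treated in \cite{DV16,NPSZ}, and Theorem \ref{thm:binary} describes all remaining ones with $i\geq2$.

\begin{corollary}
Let $2\leq i\leq m-2$. A translation KM-arc of type $2^i$ exists in $\PG(2,2^m)$ if and only if $i=m-2$, $(m-i)\mid m$ or $(m-i+1)\mid m$. In particular, there is none of type $4$ for $m\geq5$.
\end{corollary}

The description of the representations in Theorem \ref{thm:binary} fails for every $q>2$, as the next example shows. Its space $T$ is of the kind used to construct Sidon spaces in \cite{RRT}.

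\begin{example}\label{ex:exotic}
Let $q>2$, $t\geq3$, $m=2t$ and $F=\F_{q^t}$. Let $\xi$ be a primitive element of $K$, and choose $\eta\in F$ with $\Tr_{F/\Fq}(\eta)\neq0$. Put
\[U=\{(x+\xi(x^q+\eta y^q),\ y+\xi y^q):x,y\in F\}.\]
The determinant of the vectors given by $(x,y)$ and $(x',y')$ is $w+\xi z+\xi^2w^q$, where $w=xy'-x'y$ and $z\in F$. Suppose that it vanishes and that $y,y'$ are $\Fq$-independent. Then $w=\nu w^q$, where $\nu=\xi^{q^t+1}$. The norm of $\nu$ from $F$ to $\Fq$ is not $1$, so $w=0$ and hence $z=0$. But writing $x=\mu y$ and $x'=\mu y'$, we find
\[z=(\mu-\mu^q-\eta)(yy'^q-y^qy')\neq0.\]
Thus $U$ represents $\mN_q(t,t)$ over $\F_{q^{2t}}$. It is not equivalent to a lift from a proper subfield, because $T=\{y+\xi y^q:y\in F\}$ is not a scalar multiple of $F$.
\end{example}

\section{Extensions of prime degree}\label{sec:prime}

In this section $m=n$ is prime. We treat the cases $n_1<n_2$ and $n_1>n_2$ by different methods.

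\subsection{Heads of small weight}

As in \cite{BMZZ}, we obtain unwanted points of weight at least two from an absolutely irreducible factor defined over $\Fq$. The polynomial that we use has degree at most two in each variable, which leaves few possibilities for its factors.

\begin{proposition}\label{prop:smallhead}
Let $m$ be prime, $2\leq i<m/2$ and $q\geq10m^{13/3}$. Then $\PG(1,q^m)$ contains no $i$-club of rank $m$.
\end{proposition}

\begin{proof}
Suppose that the graph $U$ of $f$ defines such a club. Let $D$ be the Dickson matrix of $f$, and put
\[\Delta(X_0,\dots,X_{m-1})=\det\big((X_l-X_j)D_{jl}\big)_{j,l}.\]
For $\alpha\in K$ write $\boldsymbol\alpha=(\alpha^{q^j})_j$. Then $\Delta(\boldsymbol\alpha)$ is the determinant of $x\mapsto f(\alpha x)-\alpha f(x)$. It vanishes exactly when $u,\alpha u\in U$ for some $u\neq0$, and $u$ can then be taken in the head. So $\Delta(\boldsymbol\alpha)=0$ for some $\alpha\notin\Fq$, and
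\begin{equation}\label{eq:few}
|\{\alpha\in K:\Delta(\boldsymbol\alpha)=0\}|\leq q^i\,\frac{q^i-1}{q-1}<2q^{m-2}.
\end{equation}
In particular, $\Delta\neq0$.

The polynomial $\Delta$ is homogeneous of degree $m$ in the differences $X_j-X_0$, and it has degree at most two in each $X_j$. It is fixed by the automorphism $\sigma$ of $\overline{\F}_q[X_0,\dots,X_{m-1}]$ that raises coefficients to the power $q$ and sends $X_j$ to $X_{j+1}$. Let $G$ be an irreducible factor of $\Delta$ over $\overline{\F}_q$ with $G(\boldsymbol\alpha)=0$ for some $\alpha\notin\Fq$. It is again homogeneous in the differences. Let $e$ be the length of its $\sigma$-orbit up to scalars, so that $G\cdot\sigma G\cdots\sigma^{e-1}G$ divides $\Delta$. Let $v_j$ be the degree of $G$ in $X_j$.

If $m\mid e$, then $\sum_jv_j\leq2$, so $G$ is a scalar multiple of some $X_a-X_b$. This is impossible, as the conjugates of $\alpha$ are distinct. Hence $e$ is prime to $m$. Since $v_{j+e}=v_j$, all the $v_j$ equal some $v\geq1$, and $ev\leq2$. If $e=2$, then $\Delta$ is a scalar multiple of $G\cdot\sigma G$, although its degree $m$ is odd. So $e=1$.

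Substitute $X_j=\sum_lt_l\beta_l^{q^j}$, where $\beta_1,\dots,\beta_m$ is a basis of $K$. This substitution is invertible, and $\sigma$ fixes each $t_l$. It therefore turns a scalar multiple of $G$ into an absolutely irreducible polynomial over $\Fq$ of degree at most $m$. By Theorem \ref{thm:CM}, the set in \eqref{eq:few} has size at least $q^{m-2}(q-m^2\sqrt q-5m^{13/3})$. Here $m^2\sqrt q\leq q/3$ and $5m^{13/3}\leq q/2$. So this size is at least $q^{m-1}/6$, which contradicts \eqref{eq:few}.
\end{proof}

\subsection{Heads of large weight}

We will use a standard fact about pencils of linear maps; compare \cite{Fl}.

\begin{lemma}\label{lem:pencil}
Let $\mu,\nu$ be linear maps between the same two $\Fq$-spaces, and let $r=\rk\mu<q-1$. If $\rk(\mu+t\nu)\leq r$ for all $t\in\Fq$, then $\mu+t\nu$ has rank $r$ over $\Fq(t)$, and $\nu(\ker\mu)\subseteq\im\mu$.
\end{lemma}

\begin{proof}
The minors of order $r+1$ have degree less than $q$ in $t$, so they vanish identically. In bases for which $\mu=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$, their linear terms show that the lower right block of $\nu$ is zero.
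\end{proof}

\begin{notation}\label{not:large}
Let $m$ be prime, $3\leq d<m/2$ and $q\geq4d$, and suppose that $(T,T',B)$ is admissible of type $(d,d)$ in $K$. For $y\in T\times T$, the formula $z\mapsto y_1z_2-y_2z_1$ defines maps $\mu_y:T\times T\to K$ and $\mu'_y:T'\times T'\to K$. Both depend linearly on $y$, and neither is ever injective; for $\mu'_y$ this follows from \eqref{eq:adm}. For $y\neq0$, their kernels consist of $K$-multiples of $y$.
\end{notation}

Our aim is a contradiction. Since $m$ is prime, no non-zero proper subspace of $K$ is stable under multiplication by an element outside $\Fq$. We use this repeatedly.

\begin{lemma}\label{lem:equal}
Given Notation \ref{not:large}, some $\mu_y$ has rank $2d-1$, and $T'$ is a scalar multiple of $T$.
\end{lemma}

\begin{proof}
Choose $y$ so that $\mu=\mu_y$ has maximum rank, and put $P=\im\mu\neq K$. If $cy\in\ker\mu$, then Lemma \ref{lem:pencil} gives $c\mu(\delta)=-\mu_\delta(cy)\in P$ for all $\delta\in T\times T$. So $cP\subseteq P$ and $c\in\Fq$. Hence $\dim P=2d-1$, and $y_1,y_2$ are independent. By Corollary \ref{cor:ratio}, we may rescale so that $y=(1,\alpha)$ and $\ker\mu_y=\ker\mu'_y=\Fq y$. Write $\dim(T\cap T')=d-j$, and note that $j\leq d-2$. We must show that $j=0$.

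Let $\delta\in T\times T$. By Lemma \ref{lem:pencil}, the map $\mu'_{y+t\delta}$ has a non-zero kernel over $\Fq(t)$. So it annihilates a polynomial vector with coefficients in $T'\times T'$ and constant term $y$. This vector equals $(1+c_1t+c_2t^2+\cdots)(y+t\delta)$ for some $c_l\in K$. Therefore
\[\delta+c_1y\in T'\times T'\qquad\text{and}\qquad c_1\delta+c_2y\in T'\times T'.\]
Applying $\mu'_y$ shows that $\mu(\delta)$ and $c_1\mu(\delta)$ lie in $\im\mu'_y$. In particular $\im\mu'_y=P$, by comparing dimensions. The first inclusion determines $c_1$ modulo $\Fq$ as a linear function of $\delta$ that vanishes at $\delta=y$. We obtain a linear map $\varphi:P\to K/\Fq$, $\mu(\delta)\mapsto c_1+\Fq$, such that
\begin{equation}\label{eq:second}
cx\in P\qquad\text{for all }x\in P\text{ and }c\in\varphi(x).
\end{equation}
Its kernel $N$ is the image of $(T\cap T')\times(T\cap T')$ under $\mu$, so $\dim N=2d-2j-1\geq3$. The preimage $\Phi\leq K$ of $\im\varphi$ has dimension $2j+1$. Applying \eqref{eq:second} to $x'$ and $x+x'$, where $x\in N$ and $x'\in P$, gives $N\Phi\subseteq P$.

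Suppose that $j\geq1$. By Theorem \ref{thm:kneser}(1) we have $N\Phi=P$, and Theorem \ref{thm:kneser}(2) applies because $2d-1\leq m-2$. As $1\in\Phi$, there are $\gamma,\pi\in K$ and a non-zero $h\in\Fq[X]$ of degree at most $2j$ with
\[\Phi=h(\gamma)^{-1}\Fq[\gamma]_{\leq2j},\qquad P=\pi\,\Fq[\gamma]_{\leq2d-2},\qquad N=\pi h(\gamma)\,\Fq[\gamma]_{\leq2d-2j-2}.\]
Replacing $\gamma$ by $1/(\gamma-s)$, where $s\in\Fq$ and $h(s)\neq0$, we may assume that $\deg h=2j$. Both $P/N$ and $\Phi/\Fq$ are now identified with the ring $R=\Fq[X]/(h)$, and $\varphi$ induces a linear bijection of $R$. The minimal polynomial $p$ of $\gamma$ has degree $m$, so it is a unit in $R$. Let $\psi:R\to R$ be $p^{-1}$ times the induced bijection.

Let $x=\pi a(\gamma)$ and $b(\gamma)/h(\gamma)\in\varphi(x)$, with $\deg a\leq2d-2$ and $\deg b\leq2j$. By \eqref{eq:second}, $ab=ha'+pw$ for polynomials $a',w$ with $\deg a'\leq2d-2$. Hence $\deg w\leq2d-2+2j-m\leq2j-3$. Let $\ell:R\to\Fq$ take the coefficient of $X^{2j-1}$ in the reduced representative. We have shown that
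\begin{equation}\label{eq:alt}
\ell(a\psi(a))=\ell(Xa\psi(a))=0\qquad\text{for all }a\in R.
\end{equation}
Polarising both identities gives $\ell(b\psi(Xa))=-\ell(Xa\psi(b))=\ell(bX\psi(a))$ for all $a,b\in R$. The form $\ell(ab)$ is non-degenerate, so $\psi(Xa)=X\psi(a)$. Thus $\psi$ is multiplication by some $u\in R$. Taking $a=X^l$ in \eqref{eq:alt} gives $\ell(uX^{2l})=\ell(uX^{2l+1})=0$ for all $l\geq 0$. So $u=0$, which contradicts the bijectivity of $\psi$.
\end{proof}

\begin{proposition}\label{prop:largehead}
Let $m$ be prime, $3\leq d<m/2$ and $q\geq4d$. Then $\Fm$ contains no admissible triple of type $(d,d)$.
\end{proposition}

\begin{proof}
We keep Notation \ref{not:large}. By Lemma \ref{lem:equal} we may assume that $T'=T$. Put $\omega(y_1,y_2)=B(y_1,y_2)-B(y_2,y_1)$, and let $Q\subseteq T\times T$ be the zero set of $\omega$. If $y\in Q$ has independent entries, then \eqref{eq:adm} gives an element of $\ker\mu_y$ outside $\Fq y$. If its entries are dependent, then $\rk\mu_y\leq d$. So the maximum $r$ of $\rk\mu_y$ on $Q$ is at most $2d-2$, and $\omega\neq0$ by Lemma \ref{lem:equal}. Since $d\geq3$, the set $Q$ contains a pair with independent entries, and hence $r>d$.

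\smallskip\noindent\textbf{Step 1:} \emph{the points of $Q$ of rank $r$.} Such a point has the form $y=(w,\alpha w)$ with $w\neq0$ and $\alpha\notin\Fq$. Put $\mu=\mu_{(1,\alpha)}$ and $P=\im\mu=T+\alpha T$, and let
\[\tau_w(\delta)=\omega(w,\delta_2)+\omega(\delta_1,\alpha w)\qquad(\delta\in T\times T).\]
The space $\ker\tau_w$ is spanned by elements of $Q$. Indeed, if one of the two summands is identically zero, then vectors of the forms $(\delta_1,0)$ and $(0,\delta_2)$ suffice. Otherwise we need one more vector, whose summands are $1$ and $-1$. Adding a multiple of $\alpha w$ to its second entry moves it into $Q$.

If $\delta\in Q\cap\ker\tau_w$, then $y+t\delta\in Q$ for all $t\in\Fq$. Lemma \ref{lem:pencil} then gives $w'\mu(\delta)=-\mu_\delta(w',\alpha w')\in wP$ for all $w'\in T_\alpha$. Thus $H_w=\mu(\ker\tau_w)$ satisfies
\begin{equation}\label{eq:Hw}
T_\alpha H_w\subseteq wP.
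\end{equation}
Here $\dim T_\alpha=2d-r\geq2$, and $H_w$ has codimension at most one in $P$. By Theorem \ref{thm:kneser}(1), $r=2d-2$ and $H_w$ is a hyperplane of $P$. So $\tau_w=\psi_w\circ\mu$ for a linear form $\psi_w$ on $P$ with kernel $H_w$.

\smallskip\noindent\textbf{Step 2:} \emph{if $y\in Q$ has rank $r$, then $\ker\mu_y\subseteq Q$.} Extend scalars to $\overline{\F}_q$, and let $\overline Q$ be the quadric $\omega=0$. It is irreducible, because $\omega$ is a sum of at least two hyperbolic planes. In suitable $\Fq$-coordinates, $\omega=x_1x_2+g(x_3,\dots,x_{2d})$. Let $\Gamma$ be a minor of order $2d-1$ of $\mu_y$, viewed as a polynomial in $y$. Then $x_1^{2d}\,\Gamma(x_1,-g/x_1,x_3,\dots,x_{2d})$ is a polynomial of degree less than $4d\leq q$ that vanishes at all $\Fq$-points. So it is zero, and $\rk\mu_y\leq2d-2$ on all of $\overline Q$.

Let $Q^\circ$ be the set of $y\in\overline Q$ for which $\rk\mu_y=2d-2$ and $y_1$ is a unit of $K\otimes\overline{\F}_q$. It is open in $\overline Q$ and contains the points of Step 1. The pairs $(y,z)$ with $y\in Q^\circ$ and $z\in\ker\mu_y$ form a vector bundle over $Q^\circ$. Hence the closure $Z$ of the set of all these $z$ is irreducible. It contains $\overline Q$, since we may take $z=y$. On a dense open subset of the bundle $z_1$ is a unit, so that $z$ is a unit multiple of $y$ and $\rk\mu_z=2d-2$. By Lemma \ref{lem:equal}, $Z$ is not the whole space. As $\overline Q$ is a hypersurface, $Z=\overline Q$.

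\smallskip\noindent\textbf{Step 3:} \emph{the contradiction.} Rescale $T=T'$ so that $(1,\alpha)\in Q$ has rank $r$, and write $T_\alpha=\la1,\gamma\ra$. By Step 2, Step 1 applies to $(w,\alpha w)$ for every non-zero $w\in T_\alpha$. By \eqref{eq:Hw}, $H_w\subseteq wP_\gamma$. Since $P_\gamma\neq P$, we get $\ker\psi_w=wP_\gamma$. Moreover, $\psi_w$ is linear in $w$. Using $w=1$, $\gamma$ and $1+\gamma$, we find that
\[\psi_1(\gamma x)=-\psi_\gamma(x)\qquad\text{for all }x\in P_\gamma.\]
Let $W=P_\gamma\cap\gamma P_\gamma=\ker\psi_1\cap\ker\psi_\gamma$. If $x\in W$, then $\gamma x\in\gamma P_\gamma$ and $\psi_1(\gamma x)=0$, so $\gamma x\in W$. But $\dim W\geq2d-4>0$, $W\neq K$ and $\gamma\notin\Fq$. This is impossible.
\end{proof}

Propositions \ref{prop:triple}, \ref{prop:constr}, \ref{prop:smallhead} and \ref{prop:largehead} together give the following. Note that for prime $n$, condition \eqref{eq:crit} says that $n_2=2$.

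\begin{theorem}\label{thm:prime}
Let $n$ be prime. Assume that $q\geq10n^{13/3}$, or that $n_1>n_2$ and $q\geq4n_2$. Then $\mN_q(n_1,n_2)$ is $\F_{q^n}$-representable if and only if $n_2=2$.
\end{theorem}

\section{The free product with a fixed second factor}\label{sec:fixed}

In this section we fix $n_2$ and allow every degree $m$. The lower bounds come from mapping an admissible triple to a smaller field.

\begin{lemma}\label{lem:spec}
Let $(T,T',B)$ be admissible of type $(d,d')$ over a field $\Bbbk$. Let $\varphi:T\to F$ and $\varphi':T'\to F$ be $\Bbbk$-linear maps to an extension field $F$ of $\Bbbk$. Assume that $\varphi$ is not injective, and that $y_1z_2=y_2z_1$ implies $\varphi(y_1)\varphi'(z_2)=\varphi(y_2)\varphi'(z_1)$. Then $\rk\varphi+\rk\varphi'\leq d'$.
\end{lemma}

\begin{proof}
Fix a non-zero $y_1\in\ker\varphi$. Choose a linear form $\ell$ on $TT'$ with $\ell(y_1z)=B(y_1,z)$ for all $z\in T'$. Subtracting $\ell(yz)$ from $B(y,z)$ does not affect \eqref{eq:adm}, so we may assume that $B(y_1,\cdot)=0$. Let $y_2\notin\ker\varphi$, and take $z_1,z_2$ as in \eqref{eq:adm}. Then $B(y_2,z_1)\neq0$ and $\varphi(y_2)\varphi'(z_1)=0$, so $z_1\in\ker\varphi'$. Hence $B$ embeds any complement of $\ker\varphi$ into the dual of $\ker\varphi'$.
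\end{proof}

We first show that the bound in Proposition \ref{prop:constr}(2) is exact for large $q$ in the absence of small subfields.

\begin{theorem}\label{thm:threshold}
For every $n_2\geq2$ there is a constant $C$ with the following property. If $q\geq C$ and every prime factor of $m$ is at least $C$, then for all $n_1\geq2$,
\[\mN_q(n_1,n_2)\text{ is $\Fm$-representable}\iff m\geq n_1+2n_2-2.\]
\end{theorem}

\begin{proof}
Put $d=n_2$. Sufficiency holds as soon as $C\geq d$. Suppose that necessity fails for every $C$. Then there are an integer $d'$ with $d\leq d'\leq2d-3$ and a sequence of extensions $\Fm/\Fq$, each containing an admissible triple of type $(d,d')$, along which $q$ and the least prime factor of $m$ tend to infinity.

Let $K/\Bbbk$ be a non-principal ultraproduct of these extensions. By \L o\'s's theorem, it contains an admissible triple $(T,T',B)$ of type $(d,d')$, and $\Bbbk$ is algebraically closed in $K$. The field $\Bbbk$ is pseudo-finite \cite{Ax}: it is perfect, it has an extension of every finite degree, and every geometrically integral $\Bbbk$-variety has a $\Bbbk$-point. In particular, $K/\Bbbk$ is a regular extension. So the $\Bbbk$-algebra $R\subseteq K$ generated by $T$ and $T'$ is the coordinate ring of a geometrically integral variety $V$.

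Let $F/\Bbbk$ have degree $d-1$, and let $W$ be the Weil restriction of $V_F$ to $\Bbbk$. Its $\Bbbk$-points are the $\Bbbk$-algebra homomorphisms $R\to F$. Over $\overline\Bbbk$ it is isomorphic to $V^{d-1}$, so it is geometrically integral. The requirement that $T$ map onto $F$ defines an open $\Bbbk$-subvariety of $W$. Over $\overline\Bbbk$, this subvariety consists of the tuples of $d-1$ points of $V$ that impose independent conditions on $T$. It is non-empty, because a basis of $T$ remains a set of linearly independent functions on $V(\overline\Bbbk)$. The same holds for $T'$.

The intersection of these two open subvarieties has a $\Bbbk$-point. So some homomorphism $R\to F$ maps both $T$ and $T'$ onto $F$. Lemma \ref{lem:spec} gives $2(d-1)\leq d'$, a contradiction.
\end{proof}

For $n_2=2$, every degree $m\geq n$ is possible by Proposition \ref{prop:constr}. The next case also has a complete answer.

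\begin{theorem}\label{thm:three}
For every $q$, the $q$-matroid $\mN_q(n_1,3)$ is $\Fm$-representable if and only if $m>n$, or $m=n$ and $n$ is divisible by $3$ or $4$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:ABF} and Propositions \ref{prop:triple} and \ref{prop:constr}, it remains to exclude an admissible triple $(T,T',B)$ of type $(3,3)$ when $3\nmid m$ and $4\nmid m$.

Suppose first that $\dim T_\alpha\geq2$ for some $\alpha\notin\Fq$. By Corollary \ref{cor:ratio}, $\dim T'_\alpha\geq2$ as well. The degree of $\alpha$ is $2$ or at least $5$. In both cases we find maps of $T$ and $T'$ onto $F=\F_{q^2}$ as in Lemma \ref{lem:spec}, which gives the contradiction $2+2\leq3$.

\smallskip\noindent\textbf{Case 1:} $\alpha$ has degree at least $5$. The subspaces $T_\alpha$ and $\alpha T_\alpha$ of $T$ meet non-trivially, so $T=y\,\Fq[\alpha]_{\leq2}$ for some $y$. The same holds for $T'$, and we rescale so that $T=T'=\Fq[\alpha]_{\leq2}$. Every relation $y_1z_2=y_2z_1$ is then a polynomial identity. We may therefore substitute an element of $F\setminus\Fq$ for $\alpha$.

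\smallskip\noindent\textbf{Case 2:} $\alpha$ has degree $2$. Then $T_\alpha$ and $T'_\alpha$ are $F$-spaces, and we rescale so that $T=F\oplus\Fq\theta$ and $T'=F\oplus\Fq\theta'$. Applying \eqref{eq:adm} to $(1,\theta)$ gives a relation $(c\theta'+e)\theta=a\theta'+b$ over $F$ with $(c,e)\neq(0,0)$. Up to scalars, this is the only $F$-linear relation among $1,\theta,\theta',\theta\theta'$. Otherwise $F+F\theta$ would be stable under $\theta'$, and $4$ would divide $m$. Choose $t,t'\in F$ with $(ct'+e)t=at'+b$. There is an $F$-linear map sending $1,\theta,\theta',\theta\theta'$ to $1,t,t',tt'$, and its restrictions to $T$ and $T'$ are as required.

\smallskip
We may now assume that $\dim T_\alpha=\dim T'_\alpha\leq1$ for all $\alpha\notin\Fq$. Let $R$ be the kernel of the multiplication map $T\otimes T'\to K$, and view $B$ as a linear form on $R$. The space $R$ contains no tensor of rank one. For each plane $W=\la y,\alpha y\ra$ of $T$, the space $R\cap(W\otimes T')$ is isomorphic to $T'_\alpha$. By \eqref{eq:adm}, it is one-dimensional and $B$ is non-zero on it. So $B$ takes the value $1$ at least $q^2+q+1$ times, and it vanishes at no tensor of rank two in $R$. Hence its kernel in $R$ has dimension at least $3$, and all non-zero elements of this kernel have rank $3$.

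Fix bases $\mathbf y,\mathbf z\in K^3$ of $T$ and $T'$, and write three independent elements of this kernel as matrices $R_1,R_2,R_3\in\Fq^{3\times3}$. Let $\Gamma(u)$ be the determinant of the matrix with rows $u^\top R_1,u^\top R_2,u^\top R_3$. Every non-trivial combination of the $R_l$ over $\Fq$ is invertible, so the plane cubic $\Gamma=0$ has no $\Fq$-point. On the other hand, $\mathbf y^\top R_l\mathbf z=0$ for each $l$, so $\Gamma(\mathbf y)=0$.

Lines and absolutely irreducible cubics defined over $\Fq$ have $\Fq$-points. Thus our cubic consists of three non-concurrent lines that are conjugate over $\F_{q^3}$. As $3\nmid m$, the map $x\mapsto x^{q^m}$ permutes these lines cyclically. It fixes $\mathbf y$, so $\mathbf y$ lies on all three, a contradiction.
\end{proof}

For $n_1=2$ and $m=5$, this recovers the non-existence theorem of \cite{DV22}. The smallest field of representation of $\mN_q(2,3)$ is $\F_{q^6}$, and that of $\mN_q(4,3)$ is $\F_{q^8}$.

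\section{Open Problems}\label{sec:open}

Our results do not determine the smallest field of representation for all parameters. The following questions remain.

\begin{enumerate}
\item Is \eqref{eq:crit} necessary for $\F_{q^n}$-representability for all $q$ and $n$? We have proved this for $q=2$, for $n_2\leq3$, and in the ranges of Theorems \ref{thm:prime} and \ref{thm:threshold}. By Example \ref{ex:exotic}, a proof for $q>2$ cannot proceed by showing that every representation with $n_2\geq3$ is a lift.
\item Our proof of Theorem \ref{thm:threshold} gives no explicit value of $C$. Does its conclusion hold for every prime $m$, once $q$ is large in terms of $m$?
\item If $q=2$ and \eqref{eq:crit} fails, the least degree of a field of representation lies between $n+1$ and $n_2\lceil n/n_2\rceil$, by Theorem \ref{thm:binary} and Proposition \ref{prop:constr}. What is its value for $n_2\geq4$?
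\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABF} G.~N. Alfarano, E.~Byrne and A.~Fulcher. The free product of $q$-matroids. \emph{Electron. J. Combin.}, 32(3):P3.52, 2025.

\bibitem{Ax} J.~Ax. The elementary theory of finite fields. \emph{Ann. of Math.}, 88:239--271, 1968.

\bibitem{BSZ} C.~Bachoc, O.~Serra and G.~Z\'emor. An analogue of Vosper's theorem for extension fields. \emph{Math. Proc. Cambridge Philos. Soc.}, 163:423--452, 2017.

\bibitem{BMZZ} D.~Bartoli, G.~Micheli, G.~Zini and F.~Zullo. $r$-fat linearized polynomials over finite fields. \emph{J. Combin. Theory Ser. A}, 189:105609, 2022.

\bibitem{CM} A.~Cafure and G.~Matera. Improved explicit estimates on the number of solutions of equations over a finite field. \emph{Finite Fields Appl.}, 12:155--185, 2006.

\bibitem{CS} H.~Crapo and W.~Schmitt. A unique factorization theorem for matroids. \emph{J. Combin. Theory Ser. A}, 112:222--249, 2005.

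\bibitem{DV16} M.~De Boeck and G.~Van de Voorde. A linear set view on KM-arcs. \emph{J. Algebraic Combin.}, 44:131--164, 2016.

\bibitem{DV22} M.~De Boeck and G.~Van de Voorde. The weight distributions of linear sets in $\PG(1,q^5)$. \emph{Finite Fields Appl.}, 82:102034, 2022.

\bibitem{FS} Sz.~L. Fancsali and P.~Sziklai. About maximal partial 2-spreads in $\PG(3m-1,q)$. \emph{Innov. Incidence Geom.}, 4:89--102, 2006.

\bibitem{Fl} H.~Flanders. On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.}, 37:10--16, 1962.

\bibitem{Fu} A.~Fulcher. A cyclic flat embedding theorem for transversal $q$-matroids. arXiv:2603.13550, 2026.

\bibitem{GW} A.~G\'acs and Zs.~Weiner. On $(q+t,t)$-arcs of type $(0,2,t)$. \emph{Des. Codes Cryptogr.}, 29:131--139, 2003.

\bibitem{GJ} H.~Gluesing-Luerssen and B.~Jany. Representability of the direct sum of $q$-matroids. \emph{J. Algebraic Combin.}, 2025.

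\bibitem{HLX} X.-D. Hou, K.~H. Leung and Q.~Xiang. A generalization of an addition theorem of Kneser. \emph{J. Number Theory}, 97:1--9, 2002.

\bibitem{JP} R.~Jurrius and R.~Pellikaan. Defining the $q$-analogue of a matroid. \emph{Electron. J. Combin.}, 25(3):P3.2, 2018.

\bibitem{KM} G.~Korchm\'aros and F.~Mazzocca. On $(q+t)$-arcs of type $(0,2,t)$ in a Desarguesian plane of order $q$. \emph{Math. Proc. Cambridge Philos. Soc.}, 108:445--459, 1990.

\bibitem{Lo} R.~Loewy. Principal minors and diagonal similarity of matrices. \emph{Linear Algebra Appl.}, 78:23--64, 1986.

\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{MSZ} J.~Mannaert, P.~Santonastaso and F.~Zullo. Clubs in projective spaces and three-weight rank-metric codes. arXiv:2508.00502, 2025.

\bibitem{MNV} G.~Marino, A.~Neri and A.~Vallefuoco. Covering radius of rank-metric codes via covering lifts and clubs. arXiv:2610.11926, 2026.

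\bibitem{NPSZ} V.~Napolitano, O.~Polverino, P.~Santonastaso and F.~Zullo. Clubs and their applications. arXiv:2209.13339, 2022.

\bibitem{Pa} S.~E. Payne. A complete determination of translation ovoids in finite Desarguian planes. \emph{Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Nat.}, 51:328--331, 1971.

\bibitem{Pe} V.~Pepe. On subspaces defining linear sets of maximum rank. arXiv:2403.01551, 2024.

\bibitem{RRT} R.~M. Roth, N.~Raviv and I.~Tamo. Construction of Sidon spaces with applications to coding. \emph{IEEE Trans. Inform. Theory}, 64:4412--4422, 2018.

\bibitem{WL} B.~Wu and Z.~Liu. Linearized polynomials over finite fields revisited. \emph{Finite Fields Appl.}, 22:79--100, 2013.

\end{thebibliography}

\end{document}
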